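\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\p{{\mathbb P}}
\newcommand\PGL{{\mathrm{PGL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\Aut{{\mathrm{Aut}}}
\newcommand\id{{\mathrm{id}}}
\newcommand\sltwo{{\mathfrak{sl}_2}}

\title[Equivariant embeddings by averaging reflections]{Equivariant embeddings of rational smooth affine curves by averaging reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc, Furter and Poloni proved that every complex rational smooth affine curve embeds equivariantly, as a closed subvariety, into a three-dimensional representation of its automorphism group. We give a short proof, without case distinction, in which the embedding is an average of reflections of~$\C^2$. We also derive their obstruction in dimension two from the chain rule.
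\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$, and view the points of $\p^1$ as the lines through the origin of~$\C^2$. A rational smooth affine curve is of the form $\Gamma=\p^1\setminus\Lambda$, with $\Lambda$ finite and non-empty. Its automorphisms extend uniquely to $\p^1$, so that $\Aut(\Gamma)$ is the stabilizer of $\Lambda$ in $\PGL(2,\C)$.

An affine variety on which a linear algebraic group acts can always be realized as a closed invariant subvariety of a finite-dimensional representation \cite[Proposition~1.12]{Borel}. One may ask how small this representation can be; see \cite{Freudenburg} for recent work on the problem. For rational curves, the answer is the main result of Blanc, Furter and Poloni \cite[Theorem~1]{BFP}.

\begin{theorem}\label{Thm1}
Let $\Gamma$ be a rational smooth affine curve. Then some closed embedding $\Gamma\hookrightarrow\A^3$ is equivariant with respect to a linear action of $\Aut(\Gamma)$ on~$\A^3$.
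\end{theorem}

The only earlier proof that we know is the original one \cite[Sections~4 and~5]{BFP}. It treats $\A^1$ and $\A^1\setminus\{0\}$ separately. In the other cases $\Aut(\Gamma)$ is finite, and the main task is to find an equivariant endomorphism $\delta$ of $\p^1$ whose set of fixed points is exactly~$\Lambda$. For this, one lifts the group to $\SL(2,\C)$, attaches an invariant binary form to each orbit in $\Lambda$, obtains from each form an equivariant endomorphism of $\A^2$ by averaging over the group, combines these endomorphisms, and shows that no orbit is lost when common factors are cancelled. The graph of $\delta|_\Gamma$ is then a closed curve in the complement of the diagonal of $\p^1\times\p^1$, which is a quadric in~$\A^3$.

In this note, we show that the construction of $\delta$ can be omitted. For distinct lines $p,q\subset\C^2$, let $S(p,q)$ be the reflection that acts as $1$ on $p$ and as $-1$ on~$q$. The embedding is
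\begin{equation}\label{tau}
\tau(p)=\frac{1}{|\Lambda|}\sum_{q\in\Lambda}S(p,q),\tag{$\star$}
\end{equation}
with values in the space of $2\times2$ matrices of trace zero. It is equivariant because $\Aut(\Gamma)$ permutes $\Lambda$, its image is closed because it has a pole at each point of $\Lambda$, and it is an embedding because $p$ is the fixed line of $\tau(p)$. The argument uses neither invariant theory nor the orbit structure of $\Lambda$, and it is the same for finite and infinite groups.

Formula~\eqref{tau} owes much to \cite{BFP}. Up to the sign of a coordinate, $S$ is the parametrization of the quadric given in \cite[Lemma~5.1]{BFP}. Moreover, the embeddings of \cite[Section~6]{BFP} are written as averages of equivariant maps, one for each orbit, and the formula given there for the trivial group is~\eqref{tau}. Our observation is that this formula already works for every group: the summands need not be equivariant, as long as they are permuted. A link with classical constructions is explained in Remark~\ref{Rem:polar}.

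The dimension in Theorem~\ref{Thm1} is optimal, in the following strong sense \cite[Theorem~2]{BFP}.

\begin{theorem}\label{Thm2}
Some rational smooth affine curve $\Gamma$ has non-trivial automorphisms, none of which extends to an automorphism of $\A^2$, whatever closed embedding $\Gamma\hookrightarrow\A^2$ is chosen.
\end{theorem}

The original proof uses results of Friedland and Milnor on fixed points, the linearization of finite subgroups of $\Aut(\A^2)$, and a resolution of the singularities at infinity. We replace these by a computation of derivatives at two fixed points.

Theorem~\ref{Thm2} is proved in Section~\ref{Sec:plane} (Corollary~\ref{Coro:NoExt}) and Theorem~\ref{Thm1} in Section~\ref{Sec:space} (Theorem~\ref{Thm:main}). The two proofs are independent of each other and use no result of~\cite{BFP}. In Section~\ref{Sec:explicit}, we express $\tau$ in terms of an equation of~$\Lambda$.

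\section{An obstruction to extending automorphisms to the plane}\label{Sec:plane}

If an automorphism of a smooth curve fixes a point, it acts on the tangent line at this point by a scalar, called its \emph{multiplier}. The next lemma is a pointwise version of the classical fact that an automorphism of $\A^2$ preserving a smooth curve $f=0$ multiplies the residue form $dx/f_y$ by a constant.

\begin{lemma}\label{Lem:multiplier}
Let $C\subset\A^2$ be a smooth closed curve and let $h\in\Aut(\A^2)$ satisfy $h(C)=C$. Then $h|_C$ has the same multiplier at all its fixed points.
\end{lemma}

\begin{proof}
Let $f$ generate the ideal of $C$. Since the units of $\C[x,y]$ are constant, we have $f\circ h=\lambda f$ for some $\lambda\in\C^*$, and the Jacobian determinant of $h$ is a constant $J\in\C^*$. At a fixed point $p\in C$, the chain rule gives
\[d_pf\circ d_ph=\lambda\, d_pf.\]
As $C$ is smooth, $d_pf$ is a non-zero linear form with kernel $T_pC$. Hence $d_ph$ acts by $\lambda$ on $\C^2/T_pC$. Its determinant being $J$, it acts by $J/\lambda$ on $T_pC$, and this number does not depend on~$p$.
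\end{proof}

\begin{proposition}\label{Prop:twofixed}
Let $g$ be an automorphism of a rational smooth affine curve $\Gamma$ that fixes two distinct points of $\Gamma$. If $g$ extends to an automorphism of $\A^2$ for some closed embedding $\Gamma\hookrightarrow\A^2$, then $g^2=\id$.
\end{proposition}

\begin{proof}
Choose a coordinate $t$ on $\p^1$ in which the two points are $0$ and $\infty$. Then $g(t)=\zeta t$ for some $\zeta\in\C^*$, and the multipliers at these points are $\zeta$ and $\zeta^{-1}$. They are equal by Lemma~\ref{Lem:multiplier}, so $\zeta^2=1$.
\end{proof}

To obtain Theorem~\ref{Thm2}, it remains to exhibit a suitable curve.

\begin{corollary}\label{Coro:NoExt}
Let $\omega$ be a primitive seventh root of unity and let $\Gamma=\p^1\setminus\Lambda$, where
\[\Lambda=\{k\omega^j\mid 1\le k\le 3,\ 0\le j\le 6\}\subset\C\cup\{\infty\}=\p^1.\]
Then $\Aut(\Gamma)$ has order $7$, and no closed embedding $\Gamma\hookrightarrow\A^2$ allows a non-trivial element of this group to extend to an automorphism of~$\A^2$.
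\end{corollary}

\begin{proof}
The group $\Aut(\Gamma)$ acts faithfully on $\Lambda$, so it is finite. It contains the rotation $\rho\colon t\mapsto\omega t$. A finite subgroup of $\PGL(2,\C)$ is cyclic, dihedral, or isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$ \cite{Klein}, and the last three groups have no element of order~$7$. Thus $\Aut(\Gamma)$ is cyclic or dihedral, and $\langle\rho\rangle$ is normal in it. Every $g\in\Aut(\Gamma)$ therefore preserves the set $\{0,\infty\}$ of fixed points of $\rho$, and is of the form $t\mapsto c/t$ or $t\mapsto ct$.

In the first case, $g$ would reverse the order of the absolute values $1,2,3$ of the points of $\Lambda$, giving both $|c|=3$ and $|c|=4$. In the second case it preserves this order, so $c=g(1)$ is a point of $\Lambda$ of absolute value $1$, that is, a power of~$\omega$. Hence $\Aut(\Gamma)=\langle\rho\rangle$. Its non-trivial elements have order $7$ and fix the points $0,\infty\in\Gamma$, so they do not extend, by Proposition~\ref{Prop:twofixed}.
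\end{proof}

\begin{remark}
Proposition~\ref{Prop:twofixed} is proved for automorphisms of odd order in \cite[Theorem~2.5(2)]{BFP}. Conversely, if $g$ fixes at most one point of $\Gamma$, or if $g^2=\id$, then $g$ extends for a suitable closed embedding into $\A^2$ \cite[Theorem~2.5(1) and Proposition~2.8]{BFP}. By Proposition~\ref{Prop:twofixed}, there are no other cases.
\end{remark}

\section{Averages of reflections and embeddings into the three-space}\label{Sec:space}

We identify $\A^3$ with the vector space $\sltwo$ of $2\times2$ matrices of trace zero, on which $\PGL(2,\C)$ acts linearly by conjugation. For distinct points $p=[x:y]$ and $q=[a:b]$ of $\p^1$, the reflection acting as $1$ on $p$ and as $-1$ on $q$ is
\begin{equation}\label{S}
S(p,q)=\frac{1}{bx-ay}\begin{pmatrix}bx+ay&-2ax\\ 2by&-bx-ay\end{pmatrix}\in\sltwo,\tag{$\diamond$}
\end{equation}
as one sees by applying this matrix to the vectors $(x,y)$ and $(a,b)$. At $(x,y)=(a,b)$ the denominator vanishes, whereas the off-diagonal numerators $-2a^2$ and $2b^2$ are not both zero. So, for fixed $q$, the map $p\mapsto S(p,q)$ is regular on $\p^1\setminus\{q\}$ and has a pole at $q$, meaning that at least one of its entries does.

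\begin{thm}\label{Thm:main}
Let $\Lambda\subset\p^1$ be a set of $r\ge1$ points and let $\Gamma=\p^1\setminus\Lambda$. The morphism
\[\tau\colon\Gamma\to\sltwo,\qquad p\mapsto\frac1r\sum_{q\in\Lambda}S(p,q)\]
is a closed embedding, and it is equivariant for the linear action of $\Aut(\Gamma)\subset\PGL(2,\C)$ on $\sltwo$ by conjugation.
\end{thm}

\begin{proof}
$(1)$ \emph{The morphism $\tau$ is equivariant.} For $g\in\PGL(2,\C)$, comparing eigenlines gives $gS(p,q)g^{-1}=S(gp,gq)$. If $g\in\Aut(\Gamma)$, then $g$ permutes $\Lambda$, and so
\[g\,\tau(p)\,g^{-1}=\frac1r\sum_{q\in\Lambda}S(gp,gq)=\tau(gp).\]

$(2)$ \emph{The image $C=\tau(\Gamma)$ is closed.} At each point of $\Lambda$, exactly one summand has a pole, so $\tau$ has a pole there. The extension of $\tau$ to a morphism $\bar\tau\colon\p^1\to\p^3$ thus sends $\Lambda$ into the plane at infinity. Hence $C=\bar\tau(\p^1)\cap\A^3$, which is closed in $\A^3$ because $\p^1$ is projective.

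$(3)$ \emph{The morphism $\tau\colon\Gamma\to C$ is an isomorphism.} Every $S(p,q)$ is the identity on the line $p$, hence so is their average $\tau(p)$. Since $\tau(p)$ has trace zero, its other eigenvalue is $-1$. Consequently, $\tau(p)+I$ has rank one and image~$p$. The map
\[C\to\Gamma\subset\p^1,\qquad M\mapsto\operatorname{Im}(M+I)\]
is therefore inverse to $\tau$. It is a morphism: $C$ is covered by the two open sets where the first, respectively the second, column of $M+I$ is non-zero, and on each of them this column gives homogeneous coordinates for the map.
\end{proof}

This proves Theorem~\ref{Thm1}.

\section{Explicit formulas in terms of an equation of $\Lambda$}\label{Sec:explicit}

One can compute $\tau$ without knowing the individual points of $\Lambda$ or the group $\Aut(\Gamma)$. Write $\Lambda=\{[a_i:b_i]\mid 1\le i\le r\}$ and let $F=\prod_{i=1}^r(b_ix-a_iy)$ be its equation. Its partial derivatives satisfy
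\[\frac{F_x}{F}=\sum_{i=1}^r\frac{b_i}{b_ix-a_iy}\qquad\text{and}\qquad\frac{F_y}{F}=\sum_{i=1}^r\frac{-a_i}{b_ix-a_iy}.\]
Averaging \eqref{S} over $\Lambda$, we thus find
\[\tau([x:y])=\frac{1}{rF}\begin{pmatrix}xF_x-yF_y&2xF_y\\ 2yF_x&yF_y-xF_x\end{pmatrix}.\]
In the examples below, $t=x/y$ and $(u,v,w)$ stands for $\left(\begin{smallmatrix}u&v\\ w&-u\end{smallmatrix}\right)$.

\smallskip
$1)$ The curves $\A^1$ and $\A^1\setminus\{0\}$ correspond to $F=y$ and $F=xy$. They are embedded as a line and as a hyperbola:
\[\tau(t)=(-1,2t,0)\qquad\text{and}\qquad\tau(t)=(0,t,t^{-1}).\]

$2)$ For the $r$-th roots of unity, we have $F=x^r-y^r$ and
\[\tau(t)=\frac{1}{t^r-1}\left(t^r+1,\ -2t,\ 2t^{r-1}\right).\]

$3)$ For the vertices of the octahedron, $F=xy(x^4-y^4)$ gives the $\mathfrak S_4$-equivariant embedding
\[\tau(t)=\frac{1}{3t(t^4-1)}\left(2t^5+2t,\ t^6-5t^2,\ 5t^4-1\right).\]

$4)$ For the vertices of the icosahedron, $F=xy(x^{10}+11x^5y^5-y^{10})$ gives the $\mathfrak A_5$-equivariant embedding
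\[\tau(t)=\frac{\left(5t^{11}+5t,\ t^{12}+66t^7-11t^2,\ 11t^{10}+66t^5-1\right)}{6t(t^{10}+11t^5-1)}.\]

\begin{remark}\label{Rem:polar}
By Euler's identity $xF_x+yF_y=rF$, the eigenline of $\tau(p)$ for the eigenvalue $-1$ is $\delta(p)=[F_y:-F_x]$. Hence $\tau(p)=S(p,\delta(p))$, and the image of $\tau$ turns out to be a graph in the quadric, as in \cite{BFP}. Setting $P(t)=F(t,1)$, we get
\[\delta(t)=t-r\,\frac{P(t)}{P'(t)}.\]
This map and its equivariance are classical. The point $\delta(p)$ is Laguerre's centre of gravity of $\Lambda$ with respect to $p$ \cite[Part~V, Chapter~2]{PS}, and Doyle and McMullen use such maps to produce rational maps with prescribed symmetries \cite[Section~5]{DM}.
\end{remark}

\end{document}
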